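\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\norma}{N}
\DeclareMathOperator{\cent}{C}
\DeclareMathOperator{\Z}{Z}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem*{athm}{Theorem A}
\newtheorem*{bthm}{Theorem B}
\theoremstyle{definition}
\newtheorem*{hyp}{Hypothesis (H)}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Heights in controlled blocks]{The ordinary weight conjecture for a class of blocks with abelian hyperfocal subgroup}
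\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The blockwise Alperin weight conjecture, now a theorem, determines the number of irreducible characters of a block but does not mention their heights. We deduce the heights from it for controlled blocks with abelian hyperfocal subgroup, under a condition on the inertial quotient. This proves Robinson's ordinary weight conjecture for these blocks, in all finite groups and at all primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $\ell$ a prime and $B$ an $\ell$-block of $G$. Alperin's weight conjecture \cite{Alperin} counts the irreducible Brauer characters of $B$ in terms of normalizers of $\ell$-subgroups. Sp\"ath \cite{Spaeth} reduced it to an inductive condition on simple groups, which was then verified for many families, for instance by Schulte \cite{Schulte} for $G_2(q)$ and ${}^3D_4(q)$. A recent preprint \cite{OpenAI} proves the conjecture for all blocks by a different method.

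The next problem is to count the sets $\Irr_h(B)$ of ordinary irreducible characters of each height $h$. This is the subject of Dade's conjectures and of Robinson's ordinary weight conjecture. Let $D$ be a defect group of $B$ and $b$ the Brauer correspondent of $B$ in $\norma_G(D)$. The block $B$ is \textit{controlled} if its fusion system is that of $D\rtimes E$, where $E$ is the inertial quotient. For such blocks Robinson's conjecture takes the following form.

\begin{conj}[Robinson {\cite{Robinson}}]\label{conj:OWC}
If $B$ is controlled, then $|\Irr_h(B)|=|\Irr_h(b)|$ for all $h\geqslant0$.
\end{conj}

Puig \cite{PuigHyp} attached to $B$ a \textit{hyperfocal subgroup} $Q\trianglelefteq D$ and a \textit{hyperfocal subalgebra} $\cH$ of a source algebra. For a controlled block one has $Q=[D,E]$. The analogue of Brauer's height zero conjecture for $\cH$ reads as follows.

\begin{conj}[Kessar--Linckelmann--Navarro {\cite{KLN}}]\label{conj:KLN}
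The group $Q$ is abelian if and only if every irreducible character of $\cH$ has degree prime to $\ell$.
\end{conj}

For abelian $D$, Conjecture~\ref{conj:OWC} follows from the weight conjecture together with the height zero theorem of Kessar--Malle \cite{KM}. For non-abelian $D$ it is open. The case $h=0$ is the Alperin--McKay conjecture, which Ruhstorfer \cite{Ruhstorfer} proved for $\ell=2$. Blocks with $Q=1$ were treated by Brou\'e--Puig \cite{BPnil}, and the study of blocks with cyclic $Q$ goes back to Watanabe \cite{Watanabe}. The work closest to ours is that of Hu--Zhang--Zhou \cite{HZZ}. They study $\cH$ when the relevant inertial group acts freely on an abelian $Q$, and they confirm the forward direction of Conjecture~\ref{conj:KLN} when $Q$ is a Klein four group. Their blocks need not be controlled. Here we allow $Q$ to have any rank and exponent, and the action need not be free.

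\begin{hyp}
The block $B$ is controlled, $E\neq1$, and
\begin{enumerate}[(i)]
\item $Q=[D,E]$ is abelian,
\item $E$ is cyclic, or $E$ is abelian and $B$ is the principal block,
\item $E$ acts faithfully on the direct product of two, not necessarily distinct, composition factors of the $E$-group $Q$.
\end{enumerate}
\end{hyp}

Condition (iii) holds if $E$ is cyclic of order divisible by at most two primes, if $E$ acts freely on $Q\setminus\{1\}$, or if $Q$ has rank at most $2$. Nothing is assumed about $D/Q$ or its action on $Q$. For example, when $\ell$ is odd $D$ may be $C_{\ell^a}\wr S$ for any $\ell$-group $S$, with $E$ acting on the base group by scalars. We prove:

\begin{athm}
Assume {\rm(H)}. Then $|\Irr_h(B)|=|\Irr_h(b)|$ for all $h\geqslant0$. Thus the ordinary weight conjecture, and in particular the Alperin--McKay conjecture, holds for $B$.
\end{athm}

\begin{bthm}
Assume {\rm(H)}. Then every irreducible character of $\cH$ has degree prime to $\ell$, and $\Irr(\cH)$ and $\Irr(Q\rtimes E)$ are isomorphic as $D/Q$-sets.
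\end{bthm}

These results fall short of a proof of Conjecture~\ref{conj:OWC} or Conjecture~\ref{conj:KLN} in general. Remark~\ref{rmk:limits} indicates where the method stops.

The proof compares two bounds for $|\Irr(\cH)|$. The weight conjecture gives a lower bound, an integral quadratic form gives the same number as an upper bound, and the case of equality determines the characters. Such use of quadratic forms is due to Brauer \cite{Brauer} and K\"ulshammer--Wada \cite{KW}. The step of gluing local signs into a generalized character follows an idea of Puig--Usami \cite{PU}. The interplay between the weight conjecture and the lattice of characters vanishing on $\ell$-regular elements is familiar from blocks with abelian defect group and Frobenius inertial quotient, see \cite{KL}. We do not use the classification of finite simple groups.

\section{Preliminaries}

\subsection{General Notation}

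Let $(K,\cO,k)$ be an $\ell$-modular system with $k$ algebraically closed and $K$ large enough for all algebras considered. For an $\cO$-order $\Lambda$ with $K\Lambda$ semisimple, $\Irr(\Lambda)$ is the set of irreducible characters of $K\Lambda$.

If an $\ell$-group $P$ acts on an $\cO$-module $M$, we write $M^P$ for the fixed points and $\Br_P\colon M^P\to M(P)$ for the Brauer quotient. For $P=\langle x\rangle$ we write $M^x$ and $M(x)$. If $M$ has a $P$-stable basis, then so does every direct summand, and the fixed basis elements give a basis of $M(P)$. In particular the trace of $x\in P$ on $M$ equals $\dim M(x)$.

Hypothesis (H) is in force throughout. Put $R=\cent_D(E)$. Coprime action gives $D=Q\rtimes R$, so the fusion system $\cF$ of $B$ is that of
$$L:=D\rtimes E=Q\rtimes(R\times E).$$
For $P\leqslant Q$ put $R_P=\cent_R(P)$ and $E_P=\cent_E(P)$, and likewise for elements of $Q$. Then $\cent_L(P)=Q\rtimes(R_P\times E_P)$. Since $R$ is an $\ell$-group commuting with the $\ell'$-group $E$, the following holds in every $(R\times E)$-set:
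\begin{equation}\label{eq:orbit}
\text{an element of $R$ which stabilizes an $E$-orbit fixes it pointwise.}
\end{equation}

\subsection{Source Algebras}

Let $i$ be a source idempotent of $B$ and $A=i\cO Gi$. We identify $D$ with $Di$. For $P\leqslant D$ let $e_P$ be the block of $k\cent_G(P)$ containing $\Br_P(i)$. For an injective homomorphism $\alpha\colon P\to D$ put $\Delta_\alpha P=\{(\alpha(u),u)\mid u\in P\}$. As $D$ is normal in $L$, every subgroup of $D$ is fully $\cF$-centralized. We use the following standard facts, see \cite[Ch.~6 and 8]{Lin}, \cite[\S\S23, 43]{Thevenaz} and \cite{Brauer}.

\begin{prop}\label{prop:source}
\begin{enumerate}[(i)]
\item The algebra $A^D$ is local and $A(D)\neq0$. There is a $(D\times D)$-stable basis of $A$ on which both factors act freely, and $\rk(A)/|D|\equiv|E|\bmod\ell$.
\item If $A(\Delta_\alpha P)\neq0$, then $\alpha$ is a morphism of $\cF$. For $t\in E$ there is $a\in A^\times$ with $aua^{-1}=t(u)$ for all $u\in D$.
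\item The block $e_P$ has defect group $\cent_D(P)$ and fusion system $\cent_\cF(P)$. The algebra $A(P)$ is Morita equivalent to $k\cent_G(P)e_P$ and is separable over $k\cent_D(P)$.
\item Restriction is a bijection $\Irr(B)\to\Irr(A)$, and $\chi(i)_\ell=\ell^h$ for $\chi\in\Irr_h(B)$.
\item Let $x$ be an $\ell$-element of $G$, $j$ a primitive idempotent of $(\cO G)^x$, and $\chi\in\Irr(G)$. If $\Br_x(j)=0$, then $\chi(xj)=0$; this holds in any interior $\langle x\rangle$-algebra. Otherwise $\chi(xj)$ is the generalized decomposition number $d^x_{\chi\beta}$, where $\beta\in\IBr(\cent_G(x))$ belongs to $\Br_x(j)$.
\item If $z\in\Z(D)$ and $\chi\in\Irr(B)$, then $d^z_{\chi\beta}\neq0$ for some $\beta\in\IBr(e_{\langle z\rangle})$.
\end{enumerate}
\end{prop}

\begin{thm}[Puig {\cite{PuigHyp}}]
There is a $D$-stable unitary subalgebra $\cH$ of $A$ with $\cH\cap D=Q$ and $A=\bigoplus_{r\in R}\cH r$.
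\end{thm}

Thus $A$ is the skew group algebra $\cH\rtimes R$, graded by $R$. The radical of $K\cH$ generates a nilpotent ideal of $KA$, so $K\cH$ is semisimple.

We also need two facts on a nilpotent block with defect group $S$. Its algebra over $k$ is Morita equivalent to $kS$ \cite{PuigNil}. It has an irreducible character whose generalized decomposition numbers, at all subsections of the block, are $\pm1$ \cite{BPnil}.

\subsection{Alperin's Conjecture}

\begin{thm}[{\cite[Thm.~1.1]{OpenAI}}]\label{thm:AWC}
For every $\ell$-block of a finite group, the number of irreducible Brauer characters equals the number of conjugacy classes of weights.
\end{thm}

\begin{coro}\label{coro:AWC}
For $P\leqslant Q$ the algebra $A(P)$ has exactly $|E_P|$ simple modules.
\end{coro}

\begin{proof}
The block $e_P$ has the fusion system of $\cent_L(P)$, so it is controlled with inertial quotient $E_P$. Its weights therefore all belong to the defect group, and they are counted by the simple modules of a twisted group algebra of $E_P$ (see \cite[Part~IV]{AKO}). The twist is trivial if $E_P$ is cyclic or $e_P$ is principal. Since $E_P$ is abelian, Theorem~\ref{thm:AWC} gives the claim.
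\end{proof}

\section{The Hyperfocal Subalgebra}

\subsection{Brauer Quotients}

We first show that $\cH$ realizes on $Q$ the fusion induced by $E$ and no other.

\begin{lem}\label{lem:units}
For $t\in E$ there is $a_t\in\cH^\times$ with $a_tua_t^{-1}=t(u)$ for all $u\in D$.
\end{lem}

\begin{proof}
Take $a$ as in Proposition~\ref{prop:source}(ii) and write $a=\sum_ra_r$ with $a_r\in\cH r$. Let $u\in D$ have image $\bar u$ in $R\cong D/Q$. Since $t$ acts trivially on $D/Q$, comparing degrees gives $t(u)a_ru^{-1}=a_{\bar ur\bar u^{-1}}$. Hence
$$1=\sum_r\Tr_{Q\cent_R(r)}^D(a^{-1}a_r),$$
where $r$ runs over representatives of the conjugacy classes of $R$. As $A^D$ is local, one summand is a unit. As $A(D)\neq0$, it is not a trace from a proper subgroup. So for some $r\in\Z(R)$ the element $a_r$ is a unit inducing $t$ on $D$. Choose $N$ with $r^{\ell^N}=1$ and $\ell^N\equiv1\bmod|E|$, and put $a_t=a_r^{\ell^N}$.
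\end{proof}

The next lemma is a case of a theorem of Brou\'e--Puig \cite{BPloc}. We include the argument.

\begin{lem}\label{lem:oneblock}
For every $P\leqslant D$ the algebra $\cH(P)$ has exactly one block.
\end{lem}

\begin{proof}
The $D$-algebra $\cH$ has a $D$-stable basis, $\cH^D$ is local and $\cH(D)\neq0$. This settles $P=D$. Let $P<D$, put $N=\norma_D(P)$, and assume the claim for all larger subgroups. Then exactly one $N$-stable block $f$ of $\cH(P)$ has non-zero image in $\cH(N)$. For $P<S\leqslant N$ the image of $f$ in $\cH(S)$ is a non-zero central idempotent, hence is $1$. So $1-f$ lies in
$$\Tr_P^N(\cH(P))=\Br_P(\Tr_P^D(\cH^P))\subseteq\Br_P(J(\cH^D)).$$
It is therefore nilpotent, and $f=1$.
\end{proof}

\begin{prop}\label{prop:support}
For $P\leqslant Q$ we have $A(P)=\cH(P)\rtimes R_P$. That is, $(\cH r)(P)=0$ for $r\notin R_P$.
\end{prop}

\begin{proof}
The algebra $A(P)=\bigoplus_r(\cH r)(P)$ is $R$-graded. Let $T$ be the subgroup generated by the degrees that occur. It contains $R_P$. Suppose that $T\neq R_P$. Since $T$ is an $\ell$-group, there is a non-zero homomorphism $\pi\colon T\to\mathbb{F}_\ell$ vanishing on $R_P$. Multiplication by $\pi(r)$ in degree $r$ defines a non-zero diagonalizable derivation $\partial$ of $A(P)$, which vanishes on $k\cent_D(P)$.

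By separability $\partial$ is inner, say $\partial=[c,-]$. As $\partial$ preserves degrees, we may replace $c$ by its component in $\cH(P)$. Then $c$ is central in $\cH(P)$, so by Lemma~\ref{lem:oneblock} it is the sum of a scalar and a nilpotent element. Thus $\partial$ is nilpotent, a contradiction.
\end{proof}

\begin{coro}\label{coro:orth}
\begin{enumerate}[(i)]
\item Let $P\leqslant Q$ and let $\alpha\colon P\to Q$ be injective. Then $\cH(\Delta_\alpha P)\neq0$ if and only if $\alpha$ is the restriction of an element of $E$. In that case $\dim\cH(\Delta_\alpha P)=\dim\cH(P)$.
\item Let $x,y\in Q$, and let $j\in\cH^x$ and $j'\in\cH^y$ be idempotents. Then
$$\sum_{\varphi\in\Irr(\cH)}\varphi(xj)\varphi(y^{-1}j')=\begin{cases}0&\text{if $x$ and $y$ are not $E$-conjugate},\\ \dim\Br_x(j)\cH(x)\Br_x(j')&\text{if $x=y$}.\end{cases}$$
\end{enumerate}
\end{coro}

\begin{proof}
(i) By Proposition~\ref{prop:source}(ii) we may assume that $\alpha$ is induced by $rt$ with $r\in R$ and $t\in E$. Left multiplication by $(ra_t)^{-1}$ gives $\cH(\Delta_\alpha P)\cong(\cH r^{-1})(P)$. By Proposition~\ref{prop:support} this is non-zero exactly when $r\in R_P$. Then $\alpha=t_{|P}$ and the dimension is that of $\cH(P)$.

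(ii) The sum is the trace of $a\mapsto xay^{-1}$ on $j\cH j'$. So it is the dimension of the Brauer quotient of $j\cH j'$ at $\langle(x,y)\rangle$. If $x$ and $y$ have different orders, this quotient vanishes by Proposition~\ref{prop:source}(i). Otherwise apply (i).
\end{proof}

\subsection{A Lower Bound}

\begin{prop}\label{prop:lower}
We have $|\Irr(\cH)|\geqslant|\Irr(Q\rtimes E)|$. Moreover, $R$ has at least as many orbits on $\Irr(\cH)$ as on $\Irr(Q\rtimes E)$.
\end{prop}

\begin{proof}
Let $x\in Q$. By Proposition~\ref{prop:support} and Green's indecomposability theorem, primitive idempotents of $\cH(x)$ remain primitive in $A(x)$. By Corollary~\ref{coro:AWC} we can therefore choose idempotents $j_1,\dots,j_{|E_x|}\in\cH^x$ whose images generate the distinct projective indecomposable $A(x)$-modules. Define functions on $\Irr(\cH)$ by
$$v_{x,m}(\varphi)=\sum_{r\in R_x}\varphi(x\,rj_mr^{-1}),\qquad v'_{x,m}(\varphi)=\sum_{r\in R_x}\varphi(x^{-1}rj_mr^{-1}).$$
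By Corollary~\ref{coro:orth}(ii), the sum $\sum_\varphi v_{x,m}(\varphi)v'_{y,m'}(\varphi)$ vanishes if $x$ and $y$ are not $E$-conjugate. For $x=y$ it is $|R_x|$ times the $(m,m')$-entry of the Cartan matrix of $A(x)$, which is non-singular. So the $v_{x,m}$ are linearly independent when $x$ runs over representatives of the $E$-orbits on $Q$.

By \eqref{eq:orbit} we may choose these representatives to form an $R$-stable set, and conjugate the idempotents accordingly. Then $R$ permutes the $v_{x,m}$, with stabilizers $R_x$. It follows that
$$|\Irr(\cH)|\geqslant\sum_{x\in Q/E}|E_x|,\qquad|\Irr(\cH)/R|\geqslant\sum_{x\in Q/(R\times E)}|E_x|.$$
The conjugacy classes of $Q\rtimes E$ are represented by the elements $xt$ with $x\in Q/E$ and $t\in E_x$. So the right-hand sides count these classes and their $R$-orbits. Brauer's permutation lemma completes the proof.
\end{proof}

\section{Character Values}

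\subsection{Gluing of Signs}

Call $P\leqslant Q$ \textit{free} if $E_P=1$. The group $Q$ is free, and so is any subgroup of $Q$ containing a free subgroup. For free $P$ the block $e_P$ is nilpotent. Hence $A(P)$ is a matrix algebra over $k\cent_D(P)$, of degree $\omega(P)$ say. Proposition~\ref{prop:support} gives
\begin{equation}\label{eq:dim}
\dim\cH(P)=\omega(P)^2|Q|.
\end{equation}
By Lemma~\ref{lem:units} the function $\omega$ is invariant under $R\times E$. We write $\omega(x)$ for $\omega(\langle x\rangle)$.

\begin{lem}\label{lem:local}
Let $P$ be free. Then $\omega(P)\equiv\pm1\bmod\ell$, and there is a character $g_P$ of $Q$ with $g_P(x)=\pm\omega(\langle P,x\rangle)$ for all $x\in Q$.
\end{lem}

\begin{proof}
Lift $\Br_P(i)$ to an idempotent $i_P\in(\cO\cent_G(P))^Q$. Let $\chi_P$ be a character of the nilpotent block $e_P$ whose generalized decomposition numbers are $\pm1$. Then $g_P(x):=\chi_P(xi_P)$ is a character of $Q$. The image of $i_P$ under $\Br_x$ is $\Br_{\langle P,x\rangle}(i)$, a sum of $\omega(\langle P,x\rangle)$ conjugate primitive idempotents. So Proposition~\ref{prop:source}(v) gives the stated values.

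These values are congruent modulo $\ell$, whence $\omega(P)\equiv\pm\omega(Q)\bmod\ell$ by downward induction. Now take a $(Q\times Q)$-stable basis of $\cH$. Each orbit has length $|Q|$ or length divisible by $\ell|Q|$. By Corollary~\ref{coro:orth}(i) and \eqref{eq:dim} there are $|E|\,\omega(Q)^2$ orbits of length $|Q|$. Since $\rk(\cH)/|Q|=\rk(A)/|D|\equiv|E|\bmod\ell$, we get $\omega(Q)^2\equiv1\bmod\ell$.
\end{proof}

For free $P$ define $s(P)=\pm\omega(P)$ by requiring that $s(P)\equiv1\bmod\ell$ if $\ell$ is odd, and that $s(P)\equiv1\bmod4$ if $\ell=2$. Put $s(x)=s(\langle x\rangle)$.

\begin{prop}\label{prop:glue}
There is a generalized character $\sigma$ of $Q$, invertible in $\ZZ_{(\ell)}\Irr(Q)$, such that $\sigma(x)=s(x)$ whenever $E_x=1$.
\end{prop}

\begin{proof}
We first show that $x\mapsto s(\langle P,x\rangle)$ is a generalized character of $Q$ for each free $P$. For odd $\ell$ it is $\pm g_P$. Let $\ell=2$. Being a rational-valued character of an abelian group, $g_P$ is an integral combination of the characters $\Ind_S^Q1$. Those with $|Q:S|\geqslant4$ vanish modulo $4$. Those with $|Q:S|=2$ take the value $2$ on $S$ and $0$ elsewhere. As $g_P$ has odd values, it follows that $g_P\equiv\pm\lambda\bmod4$ for a linear character $\lambda$ with $\lambda^2=1$. So our function is $\pm\lambda g_P$.

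Next we find integers $c_S$, for free $S$, such that
$$s(P)=\sum_{S\geqslant P}c_S|Q:S|\quad\text{for all free }P.$$
Suppose that the $c_S$ with $S>P$ have been found. Then
$$x\longmapsto s(\langle P,x\rangle)-\sum_{S>P}c_S\Ind_S^Q1(x)$$
is a generalized character which is constant on $P$ and vanishes outside $P$. Its value on $P$ is thus divisible by $|Q:P|$, and the quotient is $c_P$.

Put $\sigma=\sum_Sc_S\Ind_S^Q1$. It has the required values, and $\sigma(1)\equiv c_Q=s(Q)\equiv1\bmod\ell$. Hence $\sigma$ is a unit of the local ring $\ZZ_{(\ell)}\Irr(Q)$.
\end{proof}

\begin{lem}\label{lem:integer}
If $E_x=1$ and $\varphi\in\Irr(\cH)$, then $\varphi(x)/s(x)$ is an algebraic integer.
\end{lem}

\begin{proof}
The algebra $A(x)=\cH(x)\rtimes R_x$ has a unique simple module, of dimension $\omega(x)$ prime to $\ell$. Since $R_x$ is an $\ell$-group, Clifford theory shows that it restricts to the unique simple $\cH(x)$-module. So in a primitive decomposition of $1$ in $\cH^x$ exactly $\omega(x)$ idempotents have non-zero image in $\cH(x)$, and these are conjugate in $\cH^x$. If $j$ is one of them, then $\varphi(x)=\omega(x)\varphi(xj)$ by Proposition~\ref{prop:source}(v). Finally, $\varphi(xj)$ is the trace of $x$ on a module, hence a sum of roots of unity.
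\end{proof}

\subsection{Integral Vectors}

For $C\leqslant E$ let $Q^{(C)}$ be the product of those homogeneous components of the $\ZZ_\ell E$-module $Q$ whose composition factors have kernel $C$. Then $Q$ is the direct product of the $R$-stable subgroups $Q^{(C)}$. Every non-trivial element and every non-trivial character of $Q^{(C)}$ has stabilizer $C$ in $E$. By (H)(iii) there are $C_1,C_2$ with $C_1\cap C_2=1$ and $Z_m:=Q^{(C_m)}\neq1$ for $m=1,2$.

\begin{nota}
Suppose that $C_1\neq C_2$. Write $Q=Z_1\times Z_2\times Q_0$, where $Q_0$ is the product of the remaining $Q^{(C)}$. Put
\begin{align*}
U&=\{(x_1,x_2,x_0)\in Q\mid x_1\neq1,\ x_2\neq1\},\\
X&=\{(\lambda_1,\lambda_2,\mu)\in\Irr(Q)\mid\lambda_1\neq1,\ \lambda_2\neq1\}.
\end{align*}
If $C_1=C_2=1$, then everything below is to be read with the second coordinate deleted. In both cases $E_x=1$ for all $x\in U$. The generalized characters
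$$\eta_\xi=(\lambda_1-1)(\lambda_2-1)\mu,\qquad\xi=(\lambda_1,\lambda_2,\mu)\in X,$$
form a basis of the functions on $Q$ vanishing outside $U$. An $E$-invariant function $f$ on $U$ is therefore determined by the function on $X/E$ given by
$$n[f](\xi)=\frac1{|Q|}\sum_{x\in U}f(x)\eta_\xi(x^{-1}).$$
We put $n_\varphi=n[\varphi/s]$ for $\varphi\in\Irr(\cH)$ and $n_\psi=n[\psi]$ for $\psi\in\Irr(Q\rtimes E)$. Here $\varphi/s$ is $E$-invariant by Lemma~\ref{lem:units}. Both assignments commute with the action of $R$.
\end{nota}

Since $R$ is an $\ell$-group, it fixes a non-trivial element in each $Z_m$. So we may fix an element $z\in U\cap\Z(D)$.

\begin{prop}\label{prop:gram}
The functions $n_\varphi$ are non-zero and integer-valued, and for all $\xi,\xi'\in X$ we have
$$\sum_{\varphi\in\Irr(\cH)}n_\varphi(\xi)n_\varphi(\xi')=\sum_{\psi\in\Irr(Q\rtimes E)}n_\psi(\xi)n_\psi(\xi').$$
\end{prop}

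\begin{proof}
By Proposition~\ref{prop:glue} we have $n_\varphi(\xi)=\langle\sigma^{-1}\varphi_{|Q},\eta_\xi\rangle\in\ZZ_{(\ell)}$. By Lemma~\ref{lem:integer} the number $|Q|\,n_\varphi(\xi)$ is an algebraic integer. Hence $n_\varphi(\xi)\in\ZZ$.

Let $\chi\in\Irr(A)$ lie over $\varphi$. The block $e_{\langle z\rangle}$ has a single Brauer character $\beta$, so $\chi(z)=\omega(z)d^z_{\chi\beta}\neq0$ by Proposition~\ref{prop:source}(v),(vi). The constituents of $\chi_{|\cH}$ are $R$-conjugates of $\varphi$, and they all take the same value on $z$. Thus $\varphi(z)\neq0$ and $n_\varphi\neq0$.

Let $x,y\in U$. By Corollary~\ref{coro:orth}(ii) and \eqref{eq:dim}, the sum $\sum_\varphi\varphi(x)\varphi(y^{-1})/(s(x)s(y))$ equals $|Q|$ if $x$ and $y$ are $E$-conjugate, and $0$ otherwise. The same is true of $\sum_\psi\psi(x)\psi(y^{-1})$, because $\cent_{Q\rtimes E}(x)=Q$. This gives the identity.
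\end{proof}

\section{An Upper Bound and the Case of Equality}

\subsection{A Quadratic Form}

Let $Y$ be a finite disjoint union of sets $I\times J$, where $I$ and $J$ are finite totally ordered sets. A \textit{box} is a product of two non-empty intervals inside one of these sets.

\begin{lem}\label{lem:box}
Let $n_1,\dots,n_a\colon Y\to\ZZ$ be non-zero, and let each of $m_1,\dots,m_c$ be, up to sign, the indicator function of a box. Suppose that
$$\sum_\nu n_\nu(y)n_\nu(y')=\sum_\nu m_\nu(y)m_\nu(y')\quad\text{for all }y,y'\in Y.$$
Then $a\leqslant c$. If $a=c$, then the two families agree up to order and signs.
\end{lem}

\begin{proof}
Write $I=\{1,\dots,|I|\}$ and $J=\{1,\dots,|J|\}$. Extend a function $n$ on $I\times J$ by zero to $\ZZ^2$, and put
$$\delta n(u,v)=n(u,v)-n(u-1,v)-n(u,v-1)+n(u-1,v-1).$$
We do this on each piece of $Y$ separately. The map $\delta$ is linear and injective, so the assumed identity also holds for the $\delta n_\nu$ and $\delta m_\nu$.

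All row sums and column sums of $\delta n$ vanish. So for non-zero integral $n$ the sum $\|\delta n\|^2$ of the squares of its entries is at least $4$. Equality holds exactly when $\delta n$ consists of alternating entries $\pm1$ at the corners of one rectangle, that is, when $\pm n$ is the indicator function of a box. Hence
$$4a\leqslant\sum_\nu\|\delta n_\nu\|^2=\sum_\nu\|\delta m_\nu\|^2=4c.$$

If $a=c$, then every $n_\nu$ comes from a box. For $u<u'$ and $v<v'$, the box whose rectangle has opposite corners $(u,v)$ and $(u',v')$ occurs $\sum_\nu\delta n_\nu(u,v)\,\delta n_\nu(u',v')$ times. This number is the same for both families.
\end{proof}

\begin{lem}\label{lem:model}
\begin{enumerate}[(i)]
\item The set $X/E$ can be written as a set $Y$ as above in such a way that, for every $\psi\in\Irr(Q\rtimes E)$, the function $\pm n_\psi$ is the indicator function of a box.
\item If $r\in R$ fixes $n_\psi$ up to sign, then $r$ fixes $\psi$.
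\end{enumerate}
\end{lem}

\begin{proof}
As $E$ is abelian, $\psi$ is induced from a linear character of $Q\rtimes E_\theta$ extending some $\theta=(\lambda_1,\lambda_2,\mu)\in\Irr(Q)$, and $\psi_{|Q}$ is the sum of the $E$-orbit of $\theta$. Put $X_m=\{\lambda_m\}$ if $\lambda_m\neq1$, and $X_m=\Irr(Z_m)\setminus\{1\}$ otherwise. The definition of $\eta_\xi$ shows that $\pm n_\psi$ is the indicator function of
$$X_\theta:=E\cdot(X_1\times X_2\times\{\mu\}).$$

(i) Partition $X/E$ according to the $E$-orbit of the last coordinate. Fix $\mu\in\Irr(Q_0)$ and let $S$ be its stabilizer in $E$. Let $I$ be a set of representatives for the $S$-orbits on $\Irr(Z_1)\setminus\{1\}$. Each element of $I$ has stabilizer $S\cap C_1$ in $S$. Let $J$ be the set of $(S\cap C_1)$-orbits on $\Irr(Z_2)\setminus\{1\}$, or a single point if the second coordinate is deleted. Then the part of $X/E$ over the orbit of $\mu$ is $I\times J$. Order $I$ arbitrarily, and order $J$ so that the $S$-orbits on $J$ are intervals.

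We may assume that $\lambda_1\in I\cup\{1\}$. Then the image of $X_\theta$ in $I\times J$ is
$$\begin{cases}
\text{a single point}&\text{if }\lambda_1\neq1,\ \lambda_2\neq1,\\
\{\lambda_1\}\times J&\text{if }\lambda_1\neq1,\ \lambda_2=1,\\
I\times(\text{an $S$-orbit on $J$})&\text{if }\lambda_1=1,\ \lambda_2\neq1,\\
I\times J&\text{if }\lambda_1=\lambda_2=1.
\end{cases}$$
Each of these is a box.

(ii) The element $r$ stabilizes $X_\theta$. Discarding the coordinates $m$ with $\lambda_m=1$, we see that $r$ stabilizes the $E$-orbit of $\theta$. So $r$ fixes $\theta$ by \eqref{eq:orbit}. Since $r$ centralizes $E$, it fixes each extension of $\theta$ to $Q\rtimes E_\theta$, and hence $\psi$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~B]
Proposition~\ref{prop:gram} and Lemma~\ref{lem:model}(i) allow us to apply Lemma~\ref{lem:box} to the families $(n_\varphi)$ and $(n_\psi)$. It gives $|\Irr(\cH)|\leqslant|\Irr(Q\rtimes E)|$, and equality holds by Proposition~\ref{prop:lower}. So the two families agree up to order and signs.

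In particular, for $\varphi\in\Irr(\cH)$ there is $\psi\in\Irr(Q\rtimes E)$ with $\varphi=\pm s\psi$ on $U$. Modulo the maximal ideal of $\cO$ we obtain
$$\varphi(1)\equiv\varphi(z)=\pm s(z)\psi(z)\equiv\pm\psi(1).$$
Since $\psi(1)$ divides $|E|$, the degree $\varphi(1)$ is prime to $\ell$.

Let $\mathcal{N}$ be the $R$-set of the functions $n_\psi$, taken up to sign. Both $\Irr(\cH)$ and $\Irr(Q\rtimes E)$ map $R$-equivariantly onto $\mathcal{N}$, with fibres of the same size over each point. For $\Irr(Q\rtimes E)$ the stabilizer of a point of $\mathcal{N}$ acts trivially on its fibre, by Lemma~\ref{lem:model}(ii). If this failed for $\Irr(\cH)$, then $R$ would have fewer orbits on $\Irr(\cH)$ than on $\Irr(Q\rtimes E)$, contrary to Proposition~\ref{prop:lower}. Hence the two $R$-sets are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $\varphi\in\Irr(\cH)$, with stabilizer $R_\varphi$ in $R$. The obstruction to extending $\varphi$ to $\cH\rtimes R_\varphi$ is the class of a projective representation of $R_\varphi$ of degree $\varphi(1)$. Its order divides both $\varphi(1)$ and $|R_\varphi|$, so it is trivial by Theorem~B. By Clifford theory, the irreducible characters of $A=\cH\rtimes R$ over the orbit of $\varphi$ correspond to the $\rho\in\Irr(R_\varphi)$. The $\ell$-parts of their degrees are $|R:R_\varphi|\,\rho(1)$.

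The same description holds for $L=(Q\rtimes E)\rtimes R$, with $\Irr(Q\rtimes E)$ in place of $\Irr(\cH)$. By Theorem~B and Proposition~\ref{prop:source}(iv) we conclude that
$$|\Irr_h(B)|=|\{\chi\in\Irr(L)\mid\chi(1)_\ell=\ell^h\}|.$$
The Brauer correspondent $b$ has the same fusion system as $B$, and it is principal if $B$ is. So $b$ satisfies (H) with the same group $L$, and $|\Irr_h(b)|$ equals the same number.
\end{proof}

\begin{rmk}\label{rmk:limits}
Condition (H)(iii) serves to produce the boxes in Lemma~\ref{lem:model}. Condition (H)(ii) ensures that no twisted or non-linear characters of subgroups of $E$ occur. Without it the functions $n_\psi$ may be proper multiples of indicator functions. The upper bound of Lemma~\ref{lem:box} then no longer meets the lower bound given by the weight conjecture, and we do not know how to replace it.
\end{rmk}

\end{document}
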